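# Exact position and profile of the front for an integro-differential Fisher–KPP equation with fat-tailed kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of the integro-differential Fisher–KPP equation when the dispersal kernel has a log-convex tail, no exponential moment, and a finite moment of some positive order. The solution converges uniformly to a logistic function of the Green function of the linearized problem divided by time. This gives the arrival time of every level set up to $o(1)$. No regular variation is assumed, and the kernel may be arbitrarily close to exponential. We compute the arrival time for polynomial and stretched exponential kernels, and we show that the result is false if the moment assumption is removed.

## 1. Introduction

### The model

We study the Cauchy problem
$$
n_t=J*n-n+n(1-n)\quad\text{in }(0,\infty)\times\mathbb R,\qquad n(0,\cdot)=n^0. \tag{1.1}
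$$
Here $n$ is the density of a population that grows logistically and disperses by jumps of law $J$. When $J$ has an exponential moment, the population invades at finite speed. Otherwise the invasion accelerates. Our purpose is to find exactly where the accelerating front is and what it looks like.

**Hypothesis 1.1 (Fat-tailed kernel).** The kernel $J=e^{-f}$ is a positive, continuous, even probability density with the following properties.

- **Monotonicity and asymptotic log-convexity.** On $(0,\infty)$, $f$ is nondecreasing and $C^2$, and $x^2f''(x)$ is bounded above. Moreover, $f''\le0$ on some half-line $[x_0,\infty)$.
- **No exponential moment.** $f(x)/x\to0$ as $x\to\infty$.
- **A moment of positive order.** $J(x)\le C|x|^{-\mu}$ for some $\mu>1$.

Throughout, the initial datum is continuous and satisfies
$$
0\le n^0\le \overline C J,\qquad n^0\not\equiv0. \tag{1.2}
$$

Acceleration was proved by Garnier [8]. Bouin, Garnier, Henderson and Patout [3] obtained a Hamilton–Jacobi limit that places the front at $f(x)=t+o(t)$. Their assumptions imply Hypothesis 1.1 and include
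$$
\limsup_{x\to\infty} xf'(x)/f(x)<1, \tag{1.3}
$$
which rules out, for example, $f(x)\sim x/\ln x$. Finkelshtein, Kondratiev and Tkachov [6, 7] reached the same precision for multidimensional and non-symmetric problems.

Recently, Hu [10] reduced the error from $o(t)$ to $O(1)$ for kernels comparable to a power of $|x|$, allowing non-monotone kernels and general KPP reactions. For exact power tails, he also identified $\lim_{x\to\infty}n(t,x)/J(x)$ at fixed $t$ in terms of the discounted mass that appears in (1.5) below. For the fractional Laplacian, Roquejoffre and Tarfulea [13] proved that the rescaled level sets have a limiting radius.

A related literature concerns the maximum of a branching random walk or branching Lévy process, which corresponds to step-like initial data. Its limit law is known under assumptions that make the logarithm of the tail regularly varying with index less than one [2, 4, 5, 12]. In that setting a single large jump dominates. Hypothesis 1.1 offers no such structure: $f$ may be affine on very long intervals, so that even $(J*J)/J$ may be unbounded.

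### The propagation regime

The linearization of (1.1) at zero has the fundamental solution
$$
G_t=\sum_{k\ge0}\frac{t^k}{k!}J^{*k}=\delta_0+t\,q(t,\cdot),\qquad\text{where}\quad q(t,x):=\sum_{k\ge1}\frac{t^{k-1}}{k!}J^{*k}(x). \tag{1.4}
$$
We define
$$
\tau(x):=\inf\{t\ge0: q(t,x)\ge1\},\qquad \Phi(w):=\frac w{1+w}.
$$
With $\mathcal M(s):=\int_{\mathbb R}n(s,y)\,dy$, we also set
$$
\underline\kappa:=\int_0^\infty e^{-s}\mathcal M(s)\,ds+\liminf_{x\to+\infty}\frac{n^0(x)}{J(x)}, \tag{1.5}
$$
and we define $\overline\kappa$ in the same way with $\limsup$.

**Theorem 1.2.** *Assume Hypothesis 1.1 and (1.2). Then $0<\underline\kappa\le\overline\kappa<\infty$ and, as $t\to\infty$, uniformly in $x\ge0$,*
$$
\Phi\big(\underline\kappa\, q(t,x)\big)-o(1)\le n(t,x)\le\Phi\big(\overline\kappa\, q(t,x)\big)+o(1).
$$
*The same bounds hold with $e^{t-\tau(x)}$ in place of $q(t,x)$.*

The half-line $x\le0$ is covered by reflection. Suppose that $n^0/J$ has a limit as $|x|\to\infty$, as it does for compactly supported data. Then $\underline\kappa=\overline\kappa=:\kappa$ and
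$$
\lim_{t\to\infty}\ \sup_{x\in\mathbb R}\left|n(t,x)-\frac{\kappa\, q(t,x)}{1+\kappa\, q(t,x)}\right|=0.
$$
In particular, any point with $n(t,x_\lambda(t))=\lambda\in(0,1)$ satisfies
$$
\tau(x_\lambda(t))=t+\ln\frac{\kappa(1-\lambda)}{\lambda}+o(1). \tag{1.6}
$$
Thus the front lies where the linear Green function is of order $t$. For thin-tailed kernels, the same rule formally produces the Bramson correction proved in [9].

For regular kernels, $\tau$ is given by a one-dimensional minimization.

**Theorem 1.3.** *Assume Hypothesis 1.1, (1.3), and $x^2|f''(x)|\le Cf(x)$ for large $x$. Put $L=x/(100f(x))$ and $\Lambda(p)=\int_{-L}^{L}(e^{pw}-1)J(w)\,dw$. Then, as $x\to+\infty$,*
$$
\tau(x)=\min_{x/2\le y\le x}\ \frac{f(y)+f'(y)(x-y)}{1+\Lambda(f'(y))}+o(1). \tag{1.7}
$$

This is a density analogue of the large deviation estimates of Nagaev [11] and of Dyszewski and Gantert [4].

**Example 1.4 (Polynomial kernels).** Let $J(x)=A(1+x^2)^{-(1+\alpha)/2}$ with $\alpha>0$. The numerator in (1.7) is at least $f(x)$, with equality at $y=x$, and $0\le\Lambda(f'(y))\le Cf(x)^{-2}$. Hence $\tau=f+o(1)$, and (1.6) becomes
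$$
x_\lambda(t)\sim\Big(A\kappa\,\frac{1-\lambda}{\lambda}\Big)^{1/(1+\alpha)}e^{t/(1+\alpha)}\qquad\text{for } x_\lambda(t)>0.
$$

**Example 1.5 (Stretched exponential kernels).** Let $f(x)=(1+x^2)^{\alpha/2}+\text{const}$ with $0<\alpha<1$, and let $\sigma^2$ be the variance of $J$. Write $y=x-w$ and $p=f'(x)$. The numerator in (1.7) is at least $f(x)(1+cw^2/x^2)$, with equality at $w=0$. The denominator is $1+\sigma^2p^2/2+O(p^2w/x+p^4)$. Young's inequality gives
$$
\tau(x)=f(x)-\frac{\sigma^2\alpha^2}{2}\,x^{3\alpha-2}+O(x^{5\alpha-4})+o(1).
$$
So the front stays within a bounded time of the curve $f(x)=t$ if and only if $\alpha\le2/3$. The barriers of [3] are expected to give this only below $\alpha=1/2$ (see Remark 2.2 there). The exponent $2/3$ was found for branching random walks in [5].

The proof of Theorem 1.2 expands $n(t,x)$ over jump paths and splits them along the straight line from the origin to $(t,x)$. By the cyclic lemma of Spitzer [14], the paths that start with a jump and remain ahead of this line have total weight exactly $q(t,x)$. This is the source of the factor $1/t$. The error terms are controlled by a ballot inequality in the manner of Takács [15] and by two properties of $\tau$. It lies almost above its chords through the origin, and $e^{-\tau}$ satisfies a subexponential convolution estimate even when $J$ does not.

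### Kernels without moments

The last part of Hypothesis 1.1 cannot be deleted.

**Theorem 1.6.** *There is a kernel satisfying all of Hypothesis 1.1 except the bound $J\le C|x|^{-\mu}$, with the following property. For every $n^0$ as in (1.2), there are $t_j,x_j\to\infty$ such that $q(t_j,x_j)\to0$ and $\liminf_j n(t_j,x_j)>0$.*

We do not determine whether a logarithmic moment would suffice in Theorem 1.2.

**Remark 1.7.** The letters $c$ and $C$ denote positive constants that depend on $J$ and $n^0$ and may vary between occurrences. Further dependence is shown by a subscript.

## 2. The propagation result: proof of Theorem 1.2

The main step is to describe the leading edge of the solution.

**Proposition 2.1.** *Under the assumptions of Theorem 1.2, the following hold.*

*(i) For all $t\ge0$ and $x\in\mathbb R$, $\;n(t,x)\le C\min\{1,e^{\frac34(t-\tau(x))}\}$.*

*(ii) There is $C_0>0$ such that, whenever $x\to+\infty$ and $t-\tau(x)\to h\in(-\infty,0)$,*
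$$
\underline\kappa e^h-C_0e^{3h/2}\le\liminf n(t,x)\le\limsup n(t,x)\le\overline\kappa e^h.
$$

Its proof relies on two statements about the linear problem, which we prove in Section 3. Note that $q$ is increasing in $t$. It is also even in $x$ and nonincreasing in $|x|$, since convolution preserves these properties. Hence $\tau$ is even and nondecreasing in $|x|$, and $q(\tau(x),x)=1$ for large $|x|$.

**Lemma 2.2.** *For every small $\varepsilon>0$ and all $t\ge0$, $x\in\mathbb R$,*
$$
c(1+t)^{-C}e^tJ(x)\le q(t,x)\le (G_t*J)(x)\le C_\varepsilon e^{(1+\varepsilon)t}J(x)^{1-\varepsilon}, \tag{2.1}
$$
$$
\big|\ln q(t,x)-(t-\tau(x))\big|\le\varepsilon|t-\tau(x)|+C_\varepsilon. \tag{2.2}
$$
*Moreover, as $x\to+\infty$:*

*(a) $\tau(x)\sim f(x)$;*

*(b) $\partial_t\ln q(t,x)\to1$, uniformly for $t/f(x)$ in compact subsets of $(0,\infty)$;*

*(c) $\tau(x+z)-\tau(x)\to0$ and $q(\tau(x)+h,x+z)\to e^h$, locally uniformly in $(h,z)$.*

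For $0<z<x$, we write
$$
\ell:=\min\{z,x-z\},\qquad \Delta:=\tau(z)+\tau(x-z)-\tau(x).
$$

**Proposition 2.3.** *There are $x_2,\gamma,K>0$ and $a_0\in(0,1)$ such that $\Delta\ge0$ whenever $\ell\ge x_2$, and*
$$
\int_Z^{x-Z}\ell^\gamma e^{-a_0\Delta}\,dz\le CZ^{-\gamma}\qquad\text{for } x_2\le Z\le x/2, \tag{2.3}
$$
$$
\tau(z)\ge\frac zx\,\tau(x)-K\ln(2+\ell)\qquad\text{for } 0<z<x. \tag{2.4}
$$

We record some consequences of the comparison principle. Equation (1.1) reads $n_t=J*n-n^2$. Therefore $0\le n\le B:=\max\{1,\|n^0\|_\infty\}$ and $\limsup_{t\to\infty}\|n(t,\cdot)\|_\infty\le1$. By (2.1),
$$
n(t,x)\le\overline C\,(G_t*J)(x)\le C_\varepsilon e^{(1+\varepsilon)t}J(x)^{1-\varepsilon}. \tag{2.5}
$$
Integrating the minimum of this bound and $B$, and using $\mu>1$, we get
$$
\mathcal M(t)\le Ce^{a_1t}\quad\text{for some }a_1<1. \tag{2.6}
$$
Thus $0<\underline\kappa\le\overline\kappa<\infty$. Finally, $n_t\ge J*n-Bn$ and $f$ is uniformly continuous, so
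$$
n(1,\cdot)\ge e^{-B}J*n^0\ge cJ. \tag{2.7}
$$

### 2.1. Proof of Theorem 1.2 assuming Proposition 2.1

We first build a sub-solution. Let $\chi(x)=(1-|x|/R)_+$. For $|y|\le R_1\le R/2$,
$$
\tfrac12\big(\chi(x-y)+\chi(x+y)\big)\ge(1-2R_1/R)\chi(x).
$$
This follows from convexity when $|x|\ge R_1$ and is immediate otherwise. So, given $\varepsilon>0$, we have $J*\chi\ge(1-\varepsilon)\chi$ for large $R$. Every translate of $\vartheta(t)\chi(x)$ is then a sub-solution of (1.1), provided that
$$
\vartheta'=\vartheta(1-\varepsilon-\vartheta),\qquad\vartheta>0. \tag{2.8}
$$

Take sequences $t_j\to\infty$ and $x_j\ge0$ with $t_j-\tau(x_j)\to h\in[-\infty,\infty]$. By (2.2) and Lemma 2.2(c), $q(t_j,x_j)\to e^h$. It suffices to show that all limit points of $n(t_j,x_j)$ lie in $[\Phi(\underline\kappa e^h),\Phi(\overline\kappa e^h)]$. For $h=-\infty$, this is Proposition 2.1(i).

Suppose that $h$ is finite, so that $x_j\to\infty$. Fix a very negative $h_0$ and put $s_j=\tau(x_j)+h_0$. By Proposition 2.1(ii) and Lemma 2.2(c), for $z$ in any bounded set and $j$ large,
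$$
0<\underline\kappa e^{h_0}-2C_0e^{3h_0/2}\le n(s_j,x_j+z)\le\overline\kappa e^{h_0}+o(1). \tag{2.9}
$$
Start the sub-solution at time $s_j$, centered at $x_j$, with amplitude equal to the lower bound in (2.9). Letting $j\to\infty$, then $\varepsilon\to0$, then $h_0\to-\infty$, we obtain $\liminf n(t_j,x_j)\ge\Phi(\underline\kappa e^h)$.

For the upper bound, let $\zeta'=\zeta(1-\zeta)$ with $\zeta(0)=\overline\kappa e^{h_0}$. The function $w(r,z)=n(s_j+r,x_j+z)-\zeta(r)$ solves $w_r=J*w-(n+\zeta)w$. Hence $w(r,\cdot)\le G_r*w_+(0,\cdot)$. By (2.9) and dominated convergence, $\limsup n(t_j,x_j)\le\zeta(h-h_0)$. The right side tends to $\Phi(\overline\kappa e^h)$ as $h_0\to-\infty$.

Suppose finally that $h=+\infty$. Along a subsequence, either $x_j\to\infty$ or $x_j$ is bounded. Start the sub-solution at time $s_j$ using (2.9) in the first case, and at time $1$ using (2.7) in the second. Solutions of (2.8) tend to $1-\varepsilon$, so $n(t_j,x_j)\to1$. ∎

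### 2.2. A representation formula

Fix $x>0$ and $0\le T<t$, and set
$$
v=\frac x{t-T},\qquad\Gamma(s)=v(s-T).
$$
For $s\in[T,t)$, consider right-continuous, piecewise constant paths $Y:[s,t]\to\mathbb R$ with $Y_t=x$. A path with $k\ge0$ jumps $y_i$ at times $s<s_1<\dots<s_k<t$ receives the weight $\prod J(y_i)\,dy_i\,ds_i$. Keep only the paths with $Y_r>\Gamma(r)$ on $[s,t)$, and let $D(s,dz)$ be the resulting distribution of the starting point $Y_s$.

The measure $D(s,\cdot)$ is carried by $(\Gamma(s),\infty)$ and has mass at most $e^{t-s}$. It is the sum of $\delta_x$ and a density, denoted by $D(s,z)$. Put $Q(s,z)=\int J(y-z)D(s,dy)$.

**Lemma 2.4.** *We have*
$$
n(t,x)=\int n(T,z)\,D(T,dz)+\int_T^t\!\!\int_{z\le\Gamma(s)}\!n(s,z)Q(s,z)\,dz\,ds-\int_T^t\!\!\int n(s,z)^2D(s,dz)\,ds. \tag{2.10}
$$
*Moreover,*
$$
Q(s,z)\le q(t-s,x-z)\quad\text{for }z\le\Gamma(s),\text{ with equality if }z=\Gamma(s), \tag{2.11}
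$$
$$
D(s,z)\le\frac{z-\Gamma(s)}v\,q(t-s,x-z)\quad\text{for }z>\Gamma(s). \tag{2.12}
$$

*Proof.* Start from $n(s,z)=n(T,z)+\int_T^s(J*n-n^2)(r,z)\,dr$. Split the convolution according to whether the source point is ahead of $\Gamma(r)$ or behind it, and substitute the same identity in the first part. The remainder after $k$ iterations is at most $Bt^k/k!$. Since $\Gamma$ is increasing, a path stays ahead of it as soon as it is ahead just before each jump. This gives (2.10).

Put $u=t-s$. The quantity $Q(s,z)$ counts paths that jump from $z$ at time $s$ and end at $x$. Without the constraint, those with $k$ jumps in all have weight $\frac{u^{k-1}}{(k-1)!}J^{*k}(x-z)$. Let $w_i$ be the waiting time after the jump $y_i$. The weight is invariant under cyclic permutations of the pairs $(y_i,w_i)$.

The numbers $y_i-w_i(x-z)/u$ have sum zero, and their $k$ partial sums are almost surely distinct. Exactly one cyclic permutation makes all proper partial sums positive, namely the one that starts after the minimum. So the paths that stay ahead of the segment from $(s,z)$ to $(t,x)$ carry a fraction $1/k$ of the weight. Summing over $k$ gives $q(u,x-z)$. This segment lies behind $\Gamma$ if $z\le\Gamma(s)$ and coincides with it if $z=\Gamma(s)$. This proves (2.11).

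For (2.12), the unconstrained paths from $(s,z)$ to $(t,x)$ with at least one jump have total density $u\,q(u,x-z)$. Given the jumps, their times are independent and uniform. The height $H_r=(Y_r-\Gamma(r))/v$ decreases at unit speed between jumps, and $H_t=0$. Extend it to $\mathbb R$ by $H_{r+u}=H_r-H_s$. Call $r$ a *record* if $H_{r'}>H_r$ for all $r'<r$. The path is counted in $D$ exactly when $t$ is a record.

The running infimum of $H$ is nonincreasing, loses $H_s$ per period, and has right derivative $-1$ at each record. Hence the records have measure at most $H_s$ per period. The law of the increments is invariant under time translations, so $t$ is a record with probability at most $H_s/u$. This is (2.12). ∎

### 2.3. The a priori bound: proof of Proposition 2.1(i)

Fix $a<1$ such that $a>\max\{a_0,a_1,3/4\}$ and $2K(1-a)\le\gamma$. For $t_1>0$, let
$$
R=\sup\big\{n(t,x)e^{-a(t-\tau(x))}:\ 0<t\le t_1,\ x\in\mathbb R\big\}.
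$$
This is finite by (2.5) and Lemma 2.2(a). We bound it independently of $t_1$.

Fix a large $Z$. Let $x$ be so large that $x\ge 2Z$, $\tau(x)-\tau(x-Z)\le1$ and $Z\tau(x)\le x$. Let $t\le\min\{t_1,\tau(x)\}$. By Lemma 2.4 with $T=0$,
$$
n(t,x)\le\int n^0(z)D(0,dz)+I_1+I_2+I_3. \tag{2.13}
$$
Here $I_1,I_2,I_3$ are the parts of $\int_0^t\int_{z\le vs}n(s,z)q(t-s,x-z)\,dz\,ds$ with $z\le Z$, $Z<z<x-Z$ and $z\ge x-Z$, respectively. The first term in (2.13) is at most $\overline C\,Q(0,0)=\overline Cq(t,x)\le Ce^{a(t-\tau(x))}$. The constants $C$ below do not depend on $Z$ or $t_1$.

**The short range.** For $z\le Z$, monotonicity and (2.2) give
$$
q(t-s,x-z)\le Ce^{a(t-s-\tau(x))}. \tag{2.14}
$$
With (2.6), this yields $I_1\le Ce^{a(t-\tau(x))}$.

**The intermediate range.** Put $\sigma=t-s-\tau(x-z)$. The constraint $z\le vs$ gives $t-s\le\tau(x)(x-z)/x$. So $\sigma\le K\ln(2+\ell)$, by (2.4) at the point $x-z$. Also,
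$$
n(s,z)\le Re^{a(s-\tau(z))}=Re^{a(t-\tau(x))}e^{-a\Delta}e^{-a\sigma}.
$$
By (2.2) with $\varepsilon=(1-a)/2$, we have $q(t-s,x-z)\le Ce^{\sigma+\varepsilon|\sigma|}$. Moreover,
$$
\int_{-\infty}^{K\ln(2+\ell)}e^{(1-a)\sigma+\varepsilon|\sigma|}\,d\sigma\le C\ell^\gamma .
$$
Hence (2.3) gives
$$
I_2\le CRZ^{-\gamma}e^{a(t-\tau(x))}. \tag{2.15}
$$

**The long range.** If $x-Z\le z\le vs$, then $t-s\le Z/v\le Z\tau(x)/x$ and $n(s,z)\le CRe^{a(t-\tau(x))}$. Since $\int q(u,y)\,dy\le e^u$,
$$
I_3\le CR\,\frac{Z\tau(x)}x\,e^{a(t-\tau(x))}. \tag{2.16}
$$

Recall that $\tau(x)/x\to0$. Choosing first $Z$ and then $x_3$ large, we obtain $n(t,x)e^{-a(t-\tau(x))}\le C+R/2$ for $x\ge x_3$ and $t\le\min\{t_1,\tau(x)\}$. The case $x\le-x_3$ follows by reflection. If $|x|\le x_3$ or $t\ge\tau(x)$, the same quantity is at most $Be^{\tau(x_3)}$. Therefore $R\le C+R/2$, with $C$ independent of $t_1$. Together with $n\le B$, this proves (i). ∎

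### 2.4. The leading edge: proof of Proposition 2.1(ii)

Fix $T\ge0$, and let $x\to\infty$ with $t-\tau(x)\to h<0$. Then $v\to\infty$. By (2.11), the measure $J(z)D(T,dz)$ has mass $q(t-T,x)$, which tends to $e^{h-T}$. By (2.12), its mass on any bounded interval tends to zero. Consequently,
$$
\text{the limit points of }\int n(T,z)D(T,dz)\text{ lie in }\ e^{h-T}\Big[\liminf_{z\to+\infty}\tfrac{n(T,z)}{J(z)},\ \limsup_{z\to+\infty}\tfrac{n(T,z)}{J(z)}\Big]. \tag{2.17}
$$

**The upper bound.** We use (2.13), where $R$ is now bounded. By Lemma 2.2(c), (2.14) and dominated convergence,
$$
\limsup I_1\le e^h\int_0^\infty e^{-s}\mathcal M(s)\,ds.
$$
Combine this with (2.15), (2.16) and (2.17) for $T=0$. We get $\limsup n(t,x)\le\overline\kappa e^h+CZ^{-\gamma}$, and we let $Z\to\infty$.

**The lower bound.** Let $w(s)=\liminf_{z\to+\infty}n(s,z)/J(z)$. We have
$$
(J*n)(s,z)\ge\int_{|y|<z/2}\big(J(z-y)n(s,y)+J(y)n(s,z-y)\big)\,dy.
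$$
As $z\to\infty$, $J(z-y)/J(z)\to1$ for fixed $y$. Also $n^2/J\to0$, locally uniformly in time, by (2.5). Fatou's lemma therefore gives $w(s)\ge w(0)+\int_0^s(\mathcal M+w)$. By iteration,
$$
e^{-T}w(T)\ge\kappa_T:=w(0)+\int_0^Te^{-s}\mathcal M(s)\,ds.
$$
Drop the middle term of (2.10), which is nonnegative, and use (2.17):
$$
\liminf n(t,x)\ge\kappa_Te^h-\limsup\int_T^t\!\!\int n(s,z)^2D(s,dz)\,ds. \tag{2.18}
$$
We split the last integral into the same three ranges as before.

For $z\le Z$, only the times $s\le T+Z/v$ contribute, and $D(s,z)\le CZ/v$ by (2.12). This part tends to zero.

For $z\ge x-Z$, a range that contains the atom of $D$, part (i) gives $n(s,z)^2\le Ce^{\frac32(s-\tau(x))}$. Since $D(s,\mathbb R)\le e^{t-s}$, the upper limit of this part is at most $C_0e^{3h/2}$. The constant $C_0$ does not depend on $T$, $Z$ or $h$.

For $Z<z<x-Z$, put $\sigma=s-\tau(z)$. By (2.4),
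$$
\frac{z-\Gamma(s)}v\le T+\frac zx\tau(x)-s\le T+K\ln(2+\ell)+|\sigma|.
$$
We also have $t-s-\tau(x-z)\le-\Delta-\sigma$ and $\Delta\ge0$. So (2.2) with $\varepsilon=1-a$ gives $q(t-s,x-z)\le Ce^{-a\Delta-\sigma+|\sigma|/4}$. By (2.12), part (i) and (2.3), this part is at most
$$
C_T\int_Z^{x-Z}\ln(2+\ell)\,e^{-a\Delta}\,dz\int_{\mathbb R}(1+|\sigma|)\min\{1,e^{3\sigma/2}\}e^{-\sigma+|\sigma|/4}\,d\sigma\le C_TZ^{-\gamma}.
$$

Let $Z\to\infty$ and then $T\to\infty$ in (2.18). Since $\kappa_T\to\underline\kappa$, the proof is complete. ∎

## 3. The linear problem: proofs of Lemma 2.2 and Proposition 2.3

### 3.1. Preliminaries

Let $\mathbb W_t$ be the measure on finite sequences $(y_1,\dots,y_N)$, $N\ge0$, with weight $\frac{t^N}{N!}\prod J(y_i)\,dy_i$. Write $X=\sum y_i$ and $M=\max y_i$, with $M=-\infty$ if $N=0$. The image of $\mathbb W_t$ under $X$ is $G_t$. For symmetric functions of the jumps, concatenation maps $\mathbb W_s\otimes\mathbb W_u$ to $\mathbb W_{s+u}$. Since $t^k/k!\le(et/k)^k$,
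$$
\mathbb W_t(N>8t)\le2e^{-8t}. \tag{3.1}
$$

We single out the largest of the $k$ jumps in $J^{*k}$, as in the estimator of Asmussen and Kroese [1]. This gives
$$
q(t,x)=\int J(x-X)\,\mathbf 1_{\{x-X\ge M\}}\,d\mathbb W_t. \tag{3.2}
$$
For $x>0$ and $t\ge1$, the configurations with $N>8t$ contribute at most $Ce^{-8t}$ to (3.2). In all the others, $x-X\ge x/(9t)$.

Let $d(m)=f(m)-mf'(m)$ be the intercept of the tangent to $f$ at $m$.

**Lemma 3.1.** *We have $d(m)\to\infty$ as $m\to\infty$. There is $x_1$ such that $f(m)/m$ is nonincreasing on $[x_1,\infty)$ and, for $m\ge x_1$, we have $d(m)\ge0$ and*
$$
f(y)\le d(m)+f'(m)y\quad(y\ge0),\qquad e^{-d(m)}\le C\big(f(m)/m\big)^\mu, \tag{3.3}
$$
$$
J(y)J(z)\le e^{-d(m)}J(y+z)\quad(y,z\ge m). \tag{3.4}
$$
*Moreover, $J(y)J(z)\le CJ(y+z)$ for all $y,z\in\mathbb R$.*

*Proof.* On $[x_0,\infty)$, the slope $p=f'(m)$ is positive and decreases to zero. By concavity, the tangent inequality holds for $y\ge x_0$. Taking $y=1/p$ gives
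$$
d(m)\ge f(1/p)-1\ge\mu\ln(1/p)-C.
$$
Thus $d(m)\to\infty$, and the tangent inequality extends to $[0,x_0]$ for large $m$. The inequality $d(m)\ge0$ means $p\le f(m)/m$. This gives both the monotonicity of $f(m)/m$ and the rest of (3.3).

On $[m,\infty)^2$, the function $f(y)+f(z)-f(y+z)$ is nondecreasing in each variable. It is therefore at least $2f(m)-f(2m)\ge d(m)$, which is (3.4). For the last assertion, note that $J(y+z)\ge J(|y|+|z|)$. Then use (3.4) if $|y|,|z|\ge x_1$, and the uniform continuity of $f$ otherwise. ∎

### 3.2. Proof of Lemma 2.2

**The lower bound in (2.1).** Since $J(x-w)\ge cJ(x)J(w)$, we have $J^{*k}(x)\ge cJ(x)J^{*k}(0)$. As $J^{*k}$ is maximal at zero,
$$
J^{*k}(0)\ge\frac1{2kR}\Big(\int_{-R}^RJ\Big)^k\qquad\text{for every }R>0.
$$
The choice $R=Ck^{1/(\mu-1)}$ gives $J^{*k}(0)\ge ck^{-C}$. We sum over $k$ and apply Jensen's inequality for the Poisson law.

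**The upper bound in (2.1).** The inequality $q\le G_t*J$ holds term by term. The remaining one is a bound of Kesten type. Let $\beta=1-\varepsilon$ with $\beta\mu>1$. We claim that
$$
\lim_{R\to\infty}\ \sup_x\int_{|y|\ge R}J(y)\max\Big\{1,\frac{J(x-y)}{J(x)}\Big\}^{\beta}dy=0. \tag{3.5}
$$
For $x\ge0$, the ratio exceeds one only if $0\le y\le2x$. If $\max\{x,R\}\le y\le2x$, the integrand is at most $J(R)^\varepsilon J(x-y)^\beta$. If $R\le y\le x$, Lemma 3.1 with $m=\min\{y,x-y\}$ bounds it by
$$
CJ(y)^\varepsilon\Big(\frac{f(y)}{1+m}\Big)^{\beta\mu}\le C_\varepsilon J(R)^{\varepsilon/2}(1+m)^{-\beta\mu}.
$$
Integrating these bounds proves (3.5).

Let $g=\min\{J,J(R')\}^\beta$. The ratio $g(x-y)/g(x)$ is bounded both by $\max\{1,J(x-y)/J(x)\}^\beta$ and by $e^{f'(R')|y|}$. Use the first bound for $|y|\ge R$ and the second for $|y|<R$. Choosing $R$ and then $R'$ large gives $J*g\le(1+\varepsilon)g$. Since $J\le C_\varepsilon g$, we obtain $G_t*J\le C_\varepsilon e^{(1+\varepsilon)t}g$.

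**The other assertions.** By (2.1),
$$
|\ln q(t,x)-t+f(x)|\le\varepsilon(t+|f(x)|)+C_\varepsilon. \tag{3.6}
$$
This gives (a). The series defining $q$ has positive coefficients, so $\ln q$ is convex in $\ln t$. By (3.6), the convex functions $r\mapsto f(x)^{-1}\ln q(e^rf(x),x)$ converge to $e^r-1$. Their derivatives therefore converge locally uniformly, which is (b).

For large $|x|$ and $f/2\le t\le2f$, (2.2) follows by integrating (b) from $\tau(x)$. For large $|x|$ and all other $t$, we have $|t-\tau|\ge(t+f)/4$, so (2.2) follows from (3.6) and (a). For bounded $x$, it follows from (3.6) alone.

Finally, take $t=\tau(x)$ and $z\ge0$. Replacing $x$ by $x+z$ preserves the constraint in (3.2). Thus
$$
1\ge q(t,x+z)\ge e^{-zf'(x/(9t))}(1-Ce^{-8t}).
$$
The right side tends to one because $x/t\to\infty$. With (b), this gives (c). ∎

### 3.3. Subadditivity: proof of (2.3)

Apply (3.2) at $(\tau(z),z)$ and at $(\tau(x-z),x-z)$. In each formula, discard the configurations whose number of jumps exceeds eight times the duration. For large $\ell$, each integral is still at least $1/2$. Both distinguished jumps are then at least $m$, for any $m$ with
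$$
x_1\le m\le\min\Big\{\frac z{9\tau(z)},\frac{x-z}{9\tau(x-z)}\Big\}. \tag{3.7}
$$
Multiply the two formulas and merge the distinguished jumps by (3.4). Their sum exceeds all the remaining jumps, so (3.2) yields
$$
q\big(\tau(z)+\tau(x-z),x\big)\ge\tfrac14e^{d(m)}.
$$
The right side of (3.7) tends to infinity with $\ell$. Hence $\Delta\ge0$ for large $\ell$, and (2.2) gives
$$
e^{-(1+\varepsilon)\Delta}\le C_\varepsilon e^{-d(m)}. \tag{3.8}
$$

Fix $\eta>0$ with $\mu(1-2\eta)>1$, and define $\gamma$ by $3\gamma=\min\{\mu(1-2\eta)-1,\eta/2\}$. For large $r\le x/2$, let $I_r=[r,\min\{2r,x/2\}]$. We claim that
$$
\int_{I_r}e^{-(1+\varepsilon)\Delta}\,dz\le C_\varepsilon r^{-3\gamma}. \tag{3.9}
$$

**The case $f(r)\le r^\eta$.** Since $\tau\sim f$ and $y/f(y)$ is eventually nondecreasing, $m=r/(10f(r))$ satisfies (3.7) for all $z\in I_r$. Also $f(m)/m\le10r^{2\eta-1}$. So (3.9) follows from (3.8) and (3.3).

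**The case $S:=f(r)>r^\eta$.** Put $t=\tau(x)$ and $\Pi(s,z)=q(s,z)q(t-s,x-z)$. The identity $G_s*G_{t-s}=G_t$ implies
$$
\int_{\mathbb R}\Pi(s,z)\,dz\le\frac{t}{s(t-s)}. \tag{3.10}
$$
For $z\in I_r$, let
$$
s_z=\frac{t\,\tau(z)}{\tau(z)+\tau(x-z)}\le \frac t2.
$$
We know that $t\le\tau(z)+\tau(x-z)\le2t$. Hence $s_z\in[\tau(z)/2,\tau(z)]$ and $t-s_z\in[\tau(x-z)/2,\tau(x-z)]$. The two deficits $\tau(z)-s_z$ and $\tau(x-z)-(t-s_z)$ add up to $\Delta$, so (2.2) gives
$$
\Pi(s_z,z)\ge c_\varepsilon e^{-(1+\varepsilon)\Delta}.
$$

Let $|s-s_z|\le\sqrt S$. For large $r$, we have $S/4\le s\le4S$ and $t-s\ge t/4$. Also, both $s/f(z)$ and $(t-s)/f(x-z)$ lie in $[1/4,2]$. Convexity in $\ln t$ means that $\partial_t^2\ln q\ge-t^{-1}\partial_t\ln q$. So Lemma 2.2(b) gives $\partial_s^2\ln\Pi\ge-C/S$ on this interval. Therefore $\Pi(s_z+u,z)\Pi(s_z-u,z)\ge c\,\Pi(s_z,z)^2$ for $|u|\le\sqrt S$, and
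$$
\int_{|s-s_z|\le\sqrt S}\Pi(s,z)\,ds\ge c_\varepsilon\sqrt S\,e^{-(1+\varepsilon)\Delta}.
$$
Integrating over $I_r$ and using (3.10), we find
$$
c_\varepsilon\sqrt S\int_{I_r}e^{-(1+\varepsilon)\Delta}\,dz\le\int_{S/4}^{4S}\frac{4\,ds}s=4\ln16.
$$
This proves (3.9).

By Hölder's inequality with $\theta=a_0/(1+\varepsilon)$,
$$
\int_{I_r}e^{-a_0\Delta}\,dz\le C_\varepsilon r^{1-\theta-3\gamma\theta}.
$$
Choose $a_0<1$ and $\varepsilon>0$ so that the exponent is at most $-2\gamma$. Summing over $r=2^jZ$ and using the symmetry $z\leftrightarrow x-z$ gives (2.3). ∎

### 3.4. Comparison with chords: proof of (2.4)

**Step 1: dilation by a bounded factor.** We show that, for large $z$ and $1\le\theta\le2$,
$$
\tau(\theta z)\le\theta\tau(z)+C\ln z. \tag{3.11}
$$
Put $s=\tau(z)$. By (2.2), it suffices to prove that $q(\theta s,\theta z)\ge z^{-C}$.

Let $G_s^L$ be the image under $X$ of $\mathbb W_s$ restricted to $\{\max|y_i|\le L\}$. Apart from its atom at zero, it has an even density that is nonincreasing on $\mathbb R^+$. Singling out the jump of largest modulus gives
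$$
1=q(s,z)=\int J(z-X)\,\mathbf 1_{\{|z-X|\ge\max|y_i|\}}\,d\mathbb W_s.
$$
The part with $N>8s$ is $o(1)$. The part with $|z-X|>\lfloor z\rfloor$ is at most $Ce^sJ(z)$. In the rest, $|z-X|\in(L-1,L]$ for an integer $L\in[z/(9s),z]$. Each such $L$ contributes at most $CJ(L)G_s^L([z-L,z-L+1])$.

It follows that either $e^sJ(z)\ge c$, or there is such an $L$ with
$$
J(L)\,G_s^L([b-1,b])\ge c/z,\qquad b:=z-L+1. \tag{3.12}
$$
In the first case, we conclude by the lower bound in (2.1) and the inequality $f(\theta z)\le\theta f(z)$.

In the second case, note that $L\ge x_1$ for large $z$. Put $p=f'(L)$, $d=d(L)$ and
$$
A(t,w)=\int_{(-\infty,w]}e^{py}\,G_t^L(dy).
$$
Since $J(L)=e^{-d-pL}$, (3.12) gives
$$
e^{-d-pz}A(s,b)\ge c/z. \tag{3.13}
$$
The number $A(t,w)$ is the weight of $\{X\le w\}$ when $J$ is replaced by $e^{py}J(y)\mathbf 1_{|y|\le L}$ in the definition of $\mathbb W_t$. This kernel is nonincreasing on $[x_0,L]$. It is therefore bounded by $C$, and its mass is at most $\Sigma:=Cz$. We claim that
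$$
A(2t,2w+L)\le34\,\Sigma\, t\,A(t,w+L)^2\qquad\text{for } t\ge1,\ w\ge0. \tag{3.14}
$$

To see this, view a pair of configurations of duration $t$ as one configuration of duration $2t$ whose jumps are assigned to the two halves by fair coins. Let $X_1,X_2$ be the two sums. Reversing the $N$ coins one after another changes $X_1-X_2$ into its opposite, by steps of size at most $2L$. So $|X_1-X_2|\le L$ at one of the $N+1$ stages. All stages have the same law, so this event has probability at least $1/(N+1)$. On this event, $X\le2w+L$ implies $X_1,X_2\le w+L$.

As in (3.1), the configurations with $N>16\Sigma t$ weigh at most $1/2$. On the other hand, $A(2t,2w+L)\ge1$ because of the empty configuration. This proves (3.14).

Iterate (3.14) from $(t,w)=(\theta s,\theta b)$. For every $j$,
$$
2^{-j}\ln A(2^j\theta s,2^j\theta b+L)\le\ln A(\theta s,\theta b+L)+\sum_{i\ge0}2^{-i-1}\ln(34\,\Sigma\,2^i\theta s).
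$$
The last sum is at most $C\ln z$. By concatenation, $A(2^j\theta s,2^j\theta b+L)\ge A(s,b)^{\lfloor2^j\theta\rfloor}$. Letting $j\to\infty$, we get
$$
A(\theta s,\theta b+L)\ge z^{-C}A(s,b)^\theta.
$$

Let $z'=\theta z+2$, so that $z'\ge\theta b+L$. The tangent inequality (3.3), the fact that $d\ge0$, and (3.13) give
$$
(G_{\theta s}*J)(z')\ge e^{-d-pz'}A(\theta s,\theta b+L)\ge z^{-C}\big(e^{-d-pz}A(s,b)\big)^\theta\ge z^{-C}.
$$
Now $G_t*J=\partial_t(tq)$, which is at most $(1+2t)q$ at the point $(\theta s,z')$ by Lemma 2.2(b). Hence $q(\theta s,\theta z)\ge q(\theta s,z')\ge z^{-C}$, and (3.11) follows.

**Step 2: arbitrary dilations.** For large $z<x$, write $x=2^j\theta z$ with $j\ge0$ and $1\le\theta\le2$. By the subadditivity proved in Section 3.3 and by (3.11),
$$
\tau(x)\le2^j\tau(\theta z)\le\frac xz\big(\tau(z)+C\ln z\big).
$$
For bounded $z$, the quantity $z\tau(x)/x$ is bounded. Thus
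$$
\tau(z)\ge\frac zx\tau(x)-C\ln(2+z)\qquad\text{for } 0<z<x. \tag{3.15}
$$
This implies (2.4), except when $x$ is large and $x-z\le x^{1/3}$.

**Step 3: the end of the chord.** Let $x$ be large and $t=\tau(x)\le x$. For $1/2\le\theta\le1$,
$$
q(\theta t,\theta x)=\sum_{k\ge1}\frac{t^{k-1}}{k!}\int\theta^{2k-2}\prod_{i=1}^kJ(\theta y_i)\,dy_1\cdots dy_{k-1},\qquad y_k=x-\sum_{i<k}y_i.
$$
Let $\tilde q(\theta)$ be the sum over $k\le8t$. By (3.1), the omitted terms add up to at most $C$. Since $y^2f''(y)$ is bounded above, the logarithm of the $k$-th integrand has second derivative in $\theta$ at least $-Ck$. Sums and integrals of log-convex functions are log-convex, so $\ln\tilde q(\theta)+Ct\theta^2$ is convex.

We have $\ln\tilde q(1)\le0$. At $\theta_0=1-t^{-1/2}$, (3.15) and (2.2) give $\ln\tilde q(\theta_0)\le C\ln x$. If $x-z\le x^{1/3}$, then $\theta=z/x$ lies in $[\theta_0,1]$. By convexity,
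$$
\ln\tilde q(\theta)\le C(1-\theta)\sqrt t\,\ln x+Ct(1-\theta_0)^2\le Cx^{-1/6}\ln x+C.
$$
Thus $q(\theta t,z)\le C$, and (2.2) gives $\tau(z)\ge\theta t-C$. This completes the proof of Proposition 2.3. ∎

## 4. The position of the front: proof of Theorem 1.3

All estimates in this section hold as $x\to\infty$, uniformly for $f(x)/2\le t\le2f(x)$. Note that $L\to\infty$ and $tL\le x/50$.

### 4.1. Reduction to one large jump

We first show that
$$
q(t,x)=(1+o(1))\int_{\{\max|y_i|\le L,\ |X|\le x/4\}}J(x-X)\,d\mathbb W_t. \tag{4.1}
$$
The constraint in (3.2) holds on this domain, so we need only bound the rest of (3.2). The part with $N>8t$ is negligible because $q\ge J(x)\ge e^{-2t}$. If $N\le8t$ and all $|y_i|\le L$, then $|X|\le x/4$. The part with some $|y_i|>L$ is at most
$$
t\int_{|w|>L}\int J(w)J(x-w-X)\,\mathbf 1_{\{x-w-X\ge\max(M,w)\}}\,d\mathbb W_t\,dw.
$$
For $w<-L$, the inner integral is at most $J(w)q(t,x-w)\le J(w)q(t,x)$. For $w>L$, it is at most $e^{-d(w)}q(t,x)$ by (3.4). Since $J\le e^{-d}$, it remains to check that
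$$
t\int_L^\infty e^{-d(w)}\,dw\to0. \tag{4.2}
$$

By (1.3), there is $\beta<1$ with $wf'(w)\le\beta f(w)$ for large $w$. Hence $d\ge(1-\beta)f$ and $f(L)\ge(L/x)^\beta f(x)\ge ct^{1-\beta}$. Interpolating with (3.3) gives $e^{-d(w)}\le Ce^{-cf(w)}w^{-\mu'}$ for some $\mu'>1$. This proves (4.2), and hence (4.1).

### 4.2. The contribution of the small jumps

For $y\in[x/2,x]$, let $p=f'(y)$, so that $0\le p\le1/L$. Put
$$
V(t,y)=t\big(1+\Lambda(p)\big)-f(y)-p(x-y).
$$
Let $\mathbb E$ denote expectation when $X$ is compound Poisson with intensity $te^{pw}J(w)\mathbf 1_{|w|\le L}\,dw$. By (4.1) and (4.2),
$$
q(t,x)=e^{V(t,y)+o(1)}\,\mathbb E\big[e^{\rho}\,\mathbf 1_{|X|\le x/4}\big],\qquad\rho=f(y)+p(x-X-y)-f(x-X). \tag{4.3}
$$
On $\{|X|\le x/4\}$, concavity and the bound on $f''$ give $0\le\rho\le Ct(x-y-X)^2/x^2$.

Let $\delta=L^{-2}\int_{-L}^Lw^2J(w)\,dw$, which tends to zero. We have $\Lambda'(0)=0$ and $0\le\Lambda''(p')\le e^{|p'|L}\delta L^2$. Hence $0\le\mathbb EX=t\Lambda'(p)=o(x)$. For fixed $A>0$, the variable $\xi=\sqrt t\,(X-\mathbb EX)/x$ satisfies
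$$
\ln\mathbb Ee^{u\xi}\le e^{A+1}\delta u^2\qquad\text{for }|u|\le A\sqrt t.
$$
Taking $u=\pm Ar$, we get, for large $x$,
$$
\mathbb P(|\xi|\ge r)\le2e^{-Ar^2/2}\qquad\text{for } 0\le r\le\sqrt t. \tag{4.4}
$$
In particular $\mathbb P(|X|\le x/4)\to1$. So (4.3) gives $\ln q(t,x)\ge V(t,y)-o(1)$, uniformly in $y$.

By the intermediate value theorem, some $y\in[x/2,x]$ satisfies $x-y=t\Lambda'(f'(y))=\mathbb EX$. For this $y$, we have $\rho\le C\xi^2$ and $|\xi|\le\sqrt t$ on $\{|X|\le x/4\}$. By (4.4), the expectation in (4.3) is at most $1+O(1/A)$ for large $A$. Since $A$ is arbitrary,
$$
\ln q(t,x)=\max_{x/2\le y\le x}V(t,y)+o(1).
$$
As a function of $t$, this maximum increases with slope at least one, and it vanishes exactly at the minimum value in (1.7). It is $o(1)$ at $t=\tau(x)$. This proves Theorem 1.3. ∎

## 5. Kernels without moments: proof of Theorem 1.6

Let
$$
p_j=e^{-4^j},\qquad J_j(x)=\tfrac12p_je^{-p_j|x|},\qquad J=\sum_{j\ge1}2^{-j}J_j.
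$$
On $(0,\infty)$, the kernel $J$ is smooth, decreasing and log-convex. Moreover $f(x)/x\to0$, since $f(x)\le p_jx+C_j$ for every $j$. The proof of (2.7) uses no moment assumption. So $n(1,\cdot)\ge c_1J$ for some $c_1\in(0,1]$.

Fix $j$, and put $x_j=1/p_j$ and $w(t,\cdot)=c_12^{-j}G_t*J_j$. The function $w(t,\cdot)$ is maximal at zero, and its logarithm is $p_j$-Lipschitz. Hence
$$
w_t=J*w\ge c_0w,\qquad c_0:=\int J(y)e^{-|y|}\,dy.
$$
Define $s_j$ by $w(s_j,0)=1$. Then $\int_0^{s_j}w(s,0)\,ds\le1/c_0$. Since $w(t,0)\le p_je^t$, we also have $s_j\ge4^j$.

The function $w(t,x)\exp\big(-\int_0^tw(s,0)\,ds\big)$ is a sub-solution of $n_t=J*n-n^2$, and it starts below $n(1,\cdot)$. With $t_j=s_j+1$, we obtain
$$
n(t_j,x_j)\ge e^{-1-1/c_0}.
$$
On the other hand, the monotonicity of $q$ gives
$$
(G_{t_j}*J_j)(0)\ge\frac{p_j}{2e}\,G_{t_j}([-x_j,x_j])\ge\frac{t_j}{e}\,q(t_j,x_j).
$$
Since $w(t_j,0)\le e\,w(s_j,0)=e$, we conclude that $q(t_j,x_j)\le C2^j/t_j\le C2^{-j}$. ∎

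## References

[1] S. Asmussen and D. P. Kroese, *Improved algorithms for rare event simulation with heavy tails*, Adv. Appl. Probab. 38 (2006).

[2] A. Bhattacharya, P. Dyszewski, N. Gantert and Z. Palmowski, *Branching random walk and log-slowly varying tails*, arXiv:2404.17953.

[3] E. Bouin, J. Garnier, C. Henderson and F. Patout, *Thin front limit of an integro-differential Fisher–KPP equation with fat-tailed kernels*, SIAM J. Math. Anal. 50 (2018), 3365–3394.

[4] P. Dyszewski and N. Gantert, *The extremal point process for branching random walk with stretched exponential displacements*, arXiv:2212.06639.

[5] P. Dyszewski, N. Gantert and T. Höfelsauer, *The maximum of a branching random walk with stretched exponential tails*, arXiv:2004.03871.

[6] D. Finkelshtein, Y. Kondratiev and P. Tkachov, *Accelerated front propagation for monostable equations with nonlocal diffusion: multidimensional case*, arXiv:1611.09329.

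[7] D. Finkelshtein and P. Tkachov, *Accelerated nonlocal nonsymmetric dispersion for monostable equations on the real line*, arXiv:1706.09647.

[8] J. Garnier, *Accelerating solutions in integro-differential equations*, SIAM J. Math. Anal. 43 (2011).

[9] C. Graham, *The Bramson correction for Fisher–KPP equations with nonlocal diffusion*, arXiv:2005.04524.

[10] Y. Hu, *Nonlocal Fisher–KPP propagation with heavy tails*, arXiv:2610.30986.

[11] A. V. Nagaev, *Integral limit theorems taking large deviations into account when Cramér's condition does not hold, I, II*, Theory Probab. Appl. 14 (1969).

[12] Y.-X. Ren, R. Song and R. Zhang, *Weak convergence of the extremes of branching Lévy processes with regularly varying tails*, arXiv:2210.06130.

[13] J.-M. Roquejoffre and A. Tarfulea, *Gradient estimates and symmetrization for Fisher–KPP front propagation with fractional diffusion*, arXiv:1502.06304.

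[14] F. Spitzer, *A combinatorial lemma and its application to probability theory*, Trans. Amer. Math. Soc. 82 (1956).

[15] L. Takács, *Combinatorial Methods in the Theory of Stochastic Processes*, Wiley, 1967.
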